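\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\title{On the Li--Nirenberg conjectures for the Boundary Point Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle two conjectures and two open problems of Li and Nirenberg on the Hopf lemma for a pair of functions whose Laplacians, or curvatures, are compared at points of equal value. For two branches of one smooth function we prove the lemma at every finite even order of degeneracy and for general elliptic operators, and we show that it fails at infinite order. For arbitrary pairs of positive functions it holds at orders two and three and fails at every higher order.
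\end{abstract}

\section{Introduction}

The Boundary Point Principle of E.~Hopf \cite{H52} and O.A.~Oleinik \cite{O52} is often used as a comparison statement: \textit{if a supersolution of an elliptic equation lies above a subsolution and is tangent to it at a boundary point, then the two functions coincide.} Its history is described in \cite{AN22}. For divergence-type equations D.E.~Apushkinskaya and A.I.~Nazarov \cite{AN19} proved it under nearly optimal assumptions. They allow, in particular, a drift of size $\omega(d)/d$, where $d$ is the distance to the boundary and $\omega$ is a Dini modulus.

A degenerate version of this principle was proposed by Y.Y.~Li and L.~Nirenberg \cite{LN06a}, \cite{LN06b} in their study of a one-directional analogue of Alexandrov's theorem \cite{A58}. Let
$$
\Omega=\{(t,y)\in\R\times\R^{n-1}:\ 0<t<1,\ |y|<1\},
$$
and let $u,v\in\cC^\infty(\overline\Omega)$ satisfy
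\begin{equation}\label{basic}
u\geqslant v,\quad u_t>0\quad\text{in }\Omega;\qquad u(0,y)=v(0,y);\qquad u_t(0,0)=0.
\end{equation}
An elliptic operator $\cF[f]=F(D^2f,Df)$ is now evaluated at two \textit{different} points:
\begin{equation}\label{main}
\cF[u](t,y)\leqslant\cF[v](s,y)\qquad\text{whenever}\quad u(t,y)=v(s,y),\ \ 0<t\leqslant s<1.
\end{equation}
The basic examples are the Laplacian and the mean curvature operator
$$
\cH[f]=D_i\big(D_if/\sqrt{1+|Df|^2}\big).
$$
The least $k\geqslant2$ with $\partial_t^ku(0,0)\neq0$ will be called the \textit{order} of $u$; if there is no such number, we put $k=\infty$. In some questions one also assumes
\begin{equation}\label{positive}
u(0,y)=0,\qquad v>0\quad\text{in }\Omega.
\end{equation}

For $n=1$ and $\cF[f]=f''$, conditions (\ref{basic})--(\ref{positive}) imply $u\equiv v$, see \cite{LN06a}, \cite{LN09}. For $n\geqslant2$ Li and Nirenberg posed the following questions.
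\begin{itemize}
\item \cite[Open Problem 1]{LN06b}. Let (\ref{basic}), (\ref{main}) hold with $\cF=\cH$, and let $v\geqslant0$, $v(0,0)=0$. Is it true that either $u\equiv v$ or $v\equiv0$ near the origin?
\item \cite[Open Problem 2]{LN06b}. Is this true if, in addition,
\begin{equation}\label{glue}
u(t,y)=f(t,y),\quad v(t,y)=f(-t,y)\quad\text{for one smooth function }f\,?
\end{equation}
This is the situation produced by the method of moving planes. It is pointed out in \cite{LN06b} that the answer is unknown even for finite order.
\item \cite[Conjecture 1]{LN09}. For $\cF=\Delta$, conditions (\ref{basic})--(\ref{positive}) imply $u\equiv v$.
\item \cite[Conjecture 2]{LN09}. The same is true at least if $u(t,0)$ and $v(t,0)$ vanish to finite order at $t=0$.
\end{itemize}

Several partial results under additional hypotheses are given in \cite{LN06b}. In \cite{LN09} Conjecture~2 was proved for $k=2,3$ under the extra condition $D_yu_{tt}(0,0)=0$. All four questions are recalled as open in the survey \cite{L22}, where the two Problems are also posed for the higher order mean curvatures $\sigma_m$. Later progress concerned the global symmetry problem: see Li, X.~Yan and Y.~Yao \cite{LYY21} for the mean curvature, and M.~Ghomi \cite{G26} for $\sigma_m$ on convex hypersurfaces. We know of no further results on the local questions.

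In this paper we answer all four of them in every dimension $n\geqslant2$.
\begin{itemize}
\item For finite order, the answer to Open Problem 2 is affirmative, and this is so for every elliptic operator $\cF$ (Corollary \ref{cor-glue}).
\item For $k=2,3$, the conclusion of Conjecture 1 holds with no extra condition on $u$ or $v$ (Theorem \ref{thm-low}).
\item For every $k\geqslant4$, there are polynomial counterexamples to both Conjectures and to Open Problem 1 (Theorem \ref{thm-poly}).
\item For $k=\infty$, the answer to Open Problem 2 is negative for all $\sigma_m$ with $m\leqslant n-1$ (Theorem \ref{thm-flat}).
\end{itemize}

Our positive results share with \cite{AN19} a device which goes back to R.~Finn and D.~Gilbarg \cite{FG57}. One freezes the operator at the boundary point and checks that the rest is a perturbation disappearing at small scales. Since our data are smooth, Taylor expansions suffice for this, whereas \cite{AN19} uses Green function estimates.

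Freezing the coefficients is not enough here. For $\cF=\Delta$ the shift $\tau=s-t$ satisfies, up to quadratic terms, the divergence-type inequality $-D_i(u_t^2D_i\tau)\geqslant0$, cf.\ \cite{LN09}. The drift $2Du_t/u_t$ has the critical size $1/d$ already for $u=t^2$, and in general it is much more singular. For this reason we freeze the weight $u_t^2$ together with the coefficients, and we do so in each of the zones $|y|\sim t^\gamma$, $\gamma\geqslant1$. A monotonicity property with respect to $\gamma$ then carries information from the normal $y=0$ to a full cone.

\subsection{Notation and conventions}

We write $x=(x_1,\dots,x_n)=(t,y)$, so that $x_1=t$. Further,

\noindent $\R^n_+=\{t>0\}$; \quad $\Omega_R=\{0<t<R,\ |y|<R\}$;

\noindent $B_r(x^0)$ is the open ball of radius $r$ centered at $x^0$;

\noindent $F^{ij}=F^{ji}$ and $F^i$ are the derivatives of $F$ with respect to $D_{ij}f$ and $D_if$.

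Repeated indices are summed, $i,j$ from $1$ to $n$ and $\alpha,\beta$ from $2$ to $n$. The letters $c$ and $C$ stand for positive constants. A smooth function is \textit{flat} at a point if its Taylor series there is zero.

\begin{definition}
Let $f\in\cC^\infty(\overline\Omega)$ be not flat at the origin. For $\gamma\geqslant1$ we put
$$
d_f(\gamma)=\min\{l+\gamma|\mu|:\ \partial_t^lD_y^\mu f(0)\ne0\},
$$
and we denote by $f_\gamma$ the sum of the Taylor monomials of $f$ for which the minimum is attained.
\end{definition}

\begin{remark}\label{rem-newton}
Let $\delta_\rho(t,y)=(\rho t,\rho^\gamma y)$. By Taylor's formula,
\begin{equation}\label{scaling}
\rho^{-d_f(\gamma)}f\circ\delta_\rho\to f_\gamma\quad\text{in }\cC^2_{\rm loc}(\overline{\R^n_+})\quad\text{as }\rho\to0.
\end{equation}
Any set of pairs of nonnegative integers has finitely many minimal elements in the coordinatewise order. Hence $d_f$ is the minimum of finitely many linear functions; it describes the Newton polygon of $f$. If $d_f$ is differentiable at $\gamma>1$, then only one pair $(l,|\mu|)$ gives the minimum. In this case $f_\gamma=t^lP(y)$, where $P$ is a homogeneous polynomial of degree $d_f'(\gamma)$.
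\end{remark}

\section{General elliptic case}

Let $F$ be smooth in an open set containing the values of $(D^2u,Du)$ and $(D^2v,Dv)$ on $\overline\Omega$. We assume that
\begin{equation}\label{elliptic}
\text{the matrix }\ a_0^{ij}:=F^{ij}(D^2u(0),Du(0))\ \text{ is positive definite.}
\end{equation}
Our version of the Boundary Point Principle is the following.

\begin{thm}\label{thm-main}
Let (\ref{basic}), (\ref{main}) and (\ref{elliptic}) hold, and let $u$ have finite order $k$. Suppose that $v_t(0,y)\leqslant0$ for all $y$. Then either $u\equiv v$ near the origin, or
$$
\liminf_{t\to0+}\frac{u(t,0)-v(t,0)}{t^k}>0.
$$
\end{thm}

\begin{cor}\label{cor-glue}
Let (\ref{basic}), (\ref{main}), (\ref{glue}) and (\ref{elliptic}) hold, and let $u$ have finite even order. Then $u\equiv v$ near the origin.
\end{cor}

\begin{proof}
We have $v_t(0,y)=-u_t(0,y)\leqslant0$. Since $k$ is even, we also have $f(t,0)-f(-t,0)=O(t^{k+1})$.
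\end{proof}

In Open Problem 2 the function $f(t,0)$ has a minimum at $t=0$, so a finite order is automatically even.

\medskip
Put $w=u-v$ and $h=u_t$. In the auxiliary statements below we assume (\ref{basic}), (\ref{main}), (\ref{elliptic}), $k<\infty$ and
\begin{equation}\label{contact}
w(t,0)=O(t^{k+1}).
\end{equation}
The sign of $v_t(0,y)$ is not used in them.

The function $w_t(0,y)$ is nonnegative and vanishes at $y=0$. Together with $w(0,y)=0$ and (\ref{contact}), this gives $Dw(0)=0$ and $D^2w(0)=0$. Therefore, for small $R$ we have in $\Omega_R$
$$
\cF[u]-\cF[v]=\cL w,\qquad \partial_t\cF[u]=\cL_0h.
$$
Here $\cL$ and $\cL_0$ have the form $a^{ij}(x)D_{ij}+b^i(x)D_i$. The coefficients of $\cL_0$ are the values of $F^{ij}$, $F^i$ at $(D^2u,Du)$. Those of $\cL$ are their means over the segment joining $(D^2u,Du)$ to $(D^2v,Dv)$. All coefficients are continuous in $\overline\Omega_R$, and both leading matrices equal $(a_0^{ij})$ at the origin. We fix $R$ so small that $\cL$ is uniformly elliptic.

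We call a point $x=(s,y)\in\Omega_R$ \textit{regular} if there is $t\in(0,s]$ such that $u(t,y)=v(s,y)$ and $v_t>0$ on $[t,s]\times\{y\}$. This is the case, with $t>s-\ell$, if for some $\ell\in(0,s)$
\begin{equation}\label{test}
w_t<h\ \text{ on }[s-\ell,s]\times\{y\}\qquad\text{and}\qquad w(s,y)<\int_{s-\ell}^sh(\xi,y)\,d\xi.
\end{equation}
At a regular point condition (\ref{main}) gives
$$
\cL w(x)\leqslant\cF[u](s,y)-\cF[u](t,y),\qquad w(x)=u(s,y)-u(t,y).
$$
By Cauchy's mean value theorem,
\begin{equation}\label{linear}
\cL w(x)\leqslant\frac{\cL_0h(\xi,y)}{h(\xi,y)}\,w(x)\qquad\text{for some }\xi\in[t,s].
\end{equation}
This is also true for $t=s$, when $w(x)=0$.

\begin{remark}\label{rem-regular}
The proof of Theorem \ref{thm-main} is local and uses (\ref{main}) only through (\ref{linear}). Thus it is enough to assume (\ref{main}) for regular points $(s,y)$ close to the origin.
\end{remark}

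\begin{lemma}\label{lem-barrier}
If $w\not\equiv0$ in $\Omega_R$, then $w>0$ in $\Omega_R$, and $w$ is not flat at the origin.
\end{lemma}

\begin{proof}
The first assertion is a version of the strong maximum principle of \cite{LN06b}, \cite{LN09}. Let $w(x^0)=0$ at some $x^0\in\Omega_R$. Then $Dw(x^0)=0$, and (\ref{test}) holds near $x^0$ with a fixed small $\ell$. By (\ref{linear}), $\cL w\leqslant Cw$ near $x^0$, and so $w\equiv0$ near $x^0$, see \cite[Theorem~3.5]{GT83}. Since $\Omega_R$ is connected, the first assertion follows.

Suppose that $w$ is flat. The function $h$ is not flat, since $k<\infty$. Its lowest homogeneous part $h_1$, of degree $p$, is nonnegative in $\R^n_+$. Choose a unit vector $e$ and $\kappa\in(0,1/4)$ such that $\overline B_{2\kappa}(e)\subset\{t>0,\ h_1>0\}$. For small $\rho$ we have in $B_{2\kappa\rho}(\rho e)$
$$
h\geqslant c\rho^p,\qquad|\cL_0h|\leqslant C\rho^{p-2},\qquad w+|Dw|\leqslant\rho^{p+2}.
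$$
Hence (\ref{test}) holds in $B_{\kappa\rho}(\rho e)$ with $\ell=\kappa\rho$. By (\ref{linear}), $\cL w\leqslant C_1\rho^{-2}w$ in this ball, with $C_1$ independent of $\rho$.

In the annulus $A_\rho=\{\kappa\rho/2<|x-\rho e|<\kappa\rho\}$ take the Hopf barrier
$$
\psi(x)=\exp\big(-N|x-\rho e|^2/\rho^2\big)-\exp(-N\kappa^2).
$$
For large $N$, independent of $\rho$, we have $\cL\psi\geqslant C_1\rho^{-2}\psi$ in $A_\rho$. Let $m(\rho)>0$ be the minimum of $w$ over $\overline B_{\kappa\rho/2}(\rho e)$. The maximum principle gives $w\geqslant m(\rho)\psi$ in $A_\rho$. Thus $w\geqslant c_1m(\rho)$ in $\overline B_{3\kappa\rho/4}(\rho e)$, where $c_1=c_1(N,\kappa)>0$.

For $\theta=1-\kappa/4$ the last ball contains $\overline B_{\kappa\theta\rho/2}(\theta\rho e)$. Therefore $m(\theta^l\rho)\geqslant c_1^l\,m(\rho)$ for all $l\in\mathbb N$, which is impossible for a flat function.
\end{proof}

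From now on let $w\not\equiv0$ in $\Omega_R$. Lemma \ref{lem-barrier} allows us to define the continuous piecewise linear function
$$
\Phi(\gamma)=d_w(\gamma)-d_h(\gamma),\qquad\gamma\geqslant1.
$$
By (\ref{scaling}), the polynomials $h_\gamma$ and $w_\gamma$ are nonnegative in $\R^n_+$. We introduce the frozen operators
$$
\cA_1=a_0^{ij}D_{ij};\qquad\cA_\gamma=a_0^{\alpha\beta}D_{\alpha\beta}\quad\text{for }\gamma>1.
$$

\begin{lemma}\label{lem-freeze}
If $\Phi(\gamma)>1$, then $h_\gamma\,\cA_\gamma w_\gamma\leqslant w_\gamma\,\cA_\gamma h_\gamma$ in $\R^n_+$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider a point $(s,y)\in\R^n_+$ where $h_\gamma>0$. Take any $\ep\in(0,s)$ such that $h_\gamma>0$ on the segment $I=[s-\ep,s]\times\{y\}$. By (\ref{scaling}), on $\delta_\rho(I)$ we have
$$
h\geqslant c\rho^{d_h(\gamma)},\qquad w=O(\rho^{d_w(\gamma)}),\qquad w_t=O(\rho^{d_w(\gamma)-1}).
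$$
Since $\Phi(\gamma)>1$, for small $\rho$ the point $x=\delta_\rho(s,y)$ satisfies (\ref{test}) with $\ell=\ep\rho$. So (\ref{linear}) gives
$$
h(\xi_\rho,\rho^\gamma y)\,\cL w(x)\leqslant w(x)\,\cL_0h(\xi_\rho,\rho^\gamma y).
$$
As $\ep$ can be taken arbitrarily small, $\xi_\rho/\rho\to s$.

Multiply this inequality by $\rho^{2\gamma-d_h(\gamma)-d_w(\gamma)}$ and express it through the rescaled functions in (\ref{scaling}). The derivatives $D_{\alpha\beta}$, $D_{1\alpha}$, $D_{11}$ get the factors $1$, $\rho^{\gamma-1}$, $\rho^{2\gamma-2}$, respectively. The first order derivatives get factors not exceeding $\rho^\gamma$. It remains to let $\rho\to0$.
\end{proof}

The frozen inequality has divergence form, and this restricts the degrees.

\begin{lemma}\label{lem-degree}
Let $E$ be $\R^m$, $m\geqslant1$, or a half-space of $\R^m$ with $0\in\partial E$. Let $\cA$ be a homogeneous second order operator with a constant positive definite matrix. Let $P$ and $Q$ be nonzero homogeneous polynomials of degrees $p$ and $q$, nonnegative in $E$ and vanishing on $\partial E$. If $P\cA Q\leqslant Q\cA P$ in $E$, then $q\leqslant p$.
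\end{lemma}

\begin{proof}
After a linear change of variables, $\cA=\Delta$. By the formulas of Green and Euler,
$$
0\geqslant\int_{E\cap B_1(0)}(P\Delta Q-Q\Delta P)=(q-p)\int_{E\cap\partial B_1(0)}PQ,
$$
and the last integral is positive.
\end{proof}

\begin{thm}\label{thm-leading}
Let $w\not\equiv0$ in $\Omega_R$. Let $P=h_1$ and $Q=w_1$ have degrees $p$ and $q$. Then
$$
q\geqslant p+2\qquad\text{and}\qquad P\cA_1Q\leqslant Q\cA_1P\quad\text{in }\R^n_+.
$$
\end{thm}

\begin{proof}
We have $d_h(k+1)=k-1$, while (\ref{contact}) gives $d_w(k+1)\geqslant k+1$. Thus $\Phi(k+1)\geqslant2$.

Let $\gamma>1$ be a point where $\Phi>1$ and both $d_h$ and $d_w$ are differentiable. By Remark \ref{rem-newton}, $h_\gamma(1,\cdot)$ and $w_\gamma(1,\cdot)$ are homogeneous polynomials of degrees $d_h'(\gamma)$ and $d_w'(\gamma)$. Lemma \ref{lem-freeze} and Lemma \ref{lem-degree} with $E=\R^{n-1}$ yield
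\begin{equation}\label{monotone}
\Phi'(\gamma)\leqslant0.
\end{equation}

Suppose that the integer $\Phi(1)=q-p$ is less than $2$. Let $\gamma_0$ be the largest point of $[1,k+1]$ at which $\Phi=3/2$. Then $\Phi>1$ on $[\gamma_0,k+1]$, and (\ref{monotone}) holds there outside a finite set. This gives $\Phi(k+1)\leqslant3/2$, a contradiction. Hence $\Phi(1)\geqslant2$, and Lemma \ref{lem-freeze} applies with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose that both alternatives fail. Then (\ref{contact}) holds and Theorem \ref{thm-leading} applies. Clearly, $Q(0,y)=0$. The assumption $v_t(0,y)\leqslant0$ gives
$$
0\leqslant h(0,y)\leqslant w_t(0,y)=O(|y|^{q-1}).
$$
Since $q-1>p$, we get $P(0,y)=0$. Now Lemma \ref{lem-degree} with $E=\R^n_+$ gives $q\leqslant p$, a contradiction.
\end{proof}

\section{Case of orders two and three}

In this section $\cF=\Delta$ or $\cF=\cH$. In both cases
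\begin{equation}\label{H-Delta}
|\cF[f]-\Delta f|\leqslant C|Df|^2|D^2f|.
\end{equation}

\begin{thm}\label{thm-low}
Let (\ref{basic})--(\ref{positive}) hold, and let $u$ have order $k\leqslant3$. Then $u\equiv v$ in $\Omega$.
\end{thm}

As in \cite{LN09}, we first match the leading terms of $u$ and $v$ on the normal. The comparison of traces in the next proof is also borrowed from that paper. The second blow-up removes the assumption that $v$ has finite order.

\begin{lemma}\label{lem-match}
Under the assumptions of Theorem \ref{thm-low}, relation (\ref{contact}) holds.
\end{lemma}

\begin{proof}
By (\ref{positive}), for each $(s,y)\in\Omega$ there is a unique $t=t(s,y)\in(0,s]$ with $u(t,y)=v(s,y)$. Letting $s\to0$ in (\ref{main}) we obtain
\begin{equation}\label{on-boundary}
\cF[u](0,y)\leqslant\cF[v](0,y).
\end{equation}
Further, $0\leqslant v_t(0,y)\leqslant u_t(0,y)=O(|y|^2)$. So the second order Taylor polynomials of $u$ and $v$ are $u_{tt}(0)t^2/2$ and $v_{tt}(0)t^2/2$, where $v_{tt}(0)\leqslant u_{tt}(0)$. By (\ref{on-boundary}) they coincide. This proves the Lemma for $k=2$.

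Let $k=3$. The expansions of $u$ and $v$ now begin with the cubic forms
$$
U=a_3t^3+a_2(y)t^2+a_1(y)t,\qquad V=b_3t^3+b_2(y)t^2+b_1(y)t.
$$
Here $a_3>0$ and $0\leqslant b_3\leqslant a_3$; the forms $a_2,b_2$ are linear; the forms $a_1,b_1$ are quadratic and $0\leqslant b_1\leqslant a_1$. Since $U_t\geqslant0$ in $\R^n_+$, the function $U(\cdot,y)$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. By (\ref{on-boundary}), $a_2\leqslant b_2$, and hence $a_2=b_2$. Thus
$$
\Delta U=\mu t+2a_2,\qquad\Delta V=\theta\mu t+2a_2,
$$
where $\mu=6a_3+\Delta a_1>0$ and $\theta=(6b_3+\Delta b_1)/\mu\in[0,1]$.

Let $s_l\geqslant0$ and $\rho_l>0$ tend to zero. Suppose that the functions
$$
v_l(s,y)=\rho_l^{-3}v(s_l+\rho_ls,\rho_ly)
$$
are defined near a point $(s,y)$ and converge there in $\cC^2$ to a function $Z$. We claim that
\begin{equation}\label{blow}
T:=\frac{\Delta Z(s,y)-2a_2(y)}{\mu}\geqslant0\qquad\text{and}\qquad Z(s,y)\leqslant U(T,y).
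\end{equation}
Indeed, $t_l=t(s_l+\rho_ls,\rho_ly)/\rho_l$ solves the equation $\rho_l^{-3}u(\rho_lt_l,\rho_ly)=v_l(s,y)$. The left-hand sides are increasing functions of $t_l$ converging locally uniformly to $U(\cdot,y)$. So $t_l\to t_*\geqslant0$, where $U(t_*,y)=Z(s,y)$. Dividing (\ref{main}) by $\rho_l$ and using (\ref{H-Delta}), we get $\Delta U(t_*,y)\leqslant\Delta Z(s,y)$. This means $t_*\leqslant T$, and (\ref{blow}) follows.

First take $s_l=0$, so that $Z=V$. Then (\ref{blow}) reads $V(s,y)\leqslant U(\theta s,y)$. Setting $y=0$ we find $b_3\leqslant\theta^3a_3$; dividing by $s$ and letting $s\to0$ we find $b_1\leqslant\theta a_1$. Consequently,
$$
\theta(6a_3+\Delta a_1)=6b_3+\Delta b_1\leqslant6\theta^3a_3+\theta\Delta a_1,
$$
so $\theta=0$ or $\theta=1$. If $\theta=1$, then $b_3=a_3$, which is (\ref{contact}).

It remains to exclude $\theta=0$. In this case $V\equiv0$, $a_2=b_2=0$, and all derivatives of $v$ up to the third order vanish at the origin. Take any $s_l\to0+$ and put
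$$
\rho_l=\max\big\{v^{1/3},\,|Dv|^{1/2},\,|D^2v|\big\}\big|_{(s_l,0)}.
$$
Then $0<\rho_l=O(s_l^{4/3})$, so the domains of $v_l$ exhaust $\R^n$. Moreover, $D^3v_l\to0$ locally uniformly, and the same maximum computed for $v_l$ at the origin equals $1$. Thus a subsequence converges in $\cC^2_{\rm loc}(\R^n)$ to a nonzero polynomial $Z\geqslant0$ of degree at most two.

Now $T=\Delta Z/\mu$ is a constant. By (\ref{blow}), the polynomial $a_3T^3+Ta_1(y)-Z$, of degree at most two, is nonnegative in $\R^n$. Hence so is its Laplacian, which equals $T\Delta a_1-\mu T=-6a_3T$. Therefore $T=0$, and (\ref{blow}) gives $Z\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
For $\Delta$ and $\cH$ the operator $\cL$ is defined and elliptic in all of $\Omega$. So, if $w\not\equiv0$, the first part of the proof of Lemma \ref{lem-barrier} gives $w>0$ in $\Omega$. By Lemma \ref{lem-match} and Theorem \ref{thm-leading},
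\begin{equation}\label{PQ}
q\geqslant p+2,\qquad P\Delta Q\leqslant Q\Delta P\quad\text{in }\R^n_+.
\end{equation}
If $k=2$, then $P=u_{tt}(0)t$, and (\ref{PQ}) contradicts Lemma \ref{lem-degree}.

Let $k=3$. Then $P=U_t$ is a quadratic form, nonnegative in $\R^n_+$ and hence in $\R^n$, and $q\geqslant4$. Let $S$ be the unit sphere, let $S_+=S\cap\R^n_+$, and put $\lambda_l=l(l+n-2)$. The cubic form $Y=tP$ vanishes on $\partial S_+$. For $\ep>0$ we have Picone's inequality
$$
\int_{S_+}\frac{-\Delta_SQ}{Q+\ep}\,Y^2=\int_{S_+}\nabla_SQ\cdot\nabla_S\frac{Y^2}{Q+\ep}\leqslant\int_{S_+}|\nabla_SY|^2.
$$
On $S_+$ we have $-\Delta_SQ=\lambda_qQ-\Delta Q$, and (\ref{PQ}) gives $Y^2\Delta Q\leqslant t^2PQ\Delta P$. Since $Q>0$ almost everywhere on $S_+$, letting $\ep\to0$ we get
$$
\int_{S_+}(\lambda_qY^2-t^2P\Delta P)\leqslant\int_{S_+}|\nabla_SY|^2=\int_{S_+}(\lambda_3Y^2-Y\Delta Y).
$$
Here $\Delta Y=t\Delta P+2P_t$. As $tPP_t$ is invariant under $x\mapsto-x$, we arrive at
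$$
(\lambda_q-\lambda_3)\int_{S_+}Y^2\leqslant-\int_StPP_t=-\int_{B_1(0)}(P_t^2+PP_{tt})<0.
$$
This contradicts $q\geqslant4$.
\end{proof}

\section{Some counterexamples}

We construct the examples in a small cylinder $\Omega_R$. The dilation $f\mapsto R^{-1}f(Rx)$ transfers them to $\Omega$, since it preserves (\ref{main}) for $\Delta$, $\cH$ and all $\sigma_m$.

\begin{thm}\label{thm-poly}
Let $n\geqslant2$, let $k\geqslant4$ be an integer, and let $0\leqslant\theta\leqslant1/2$. Put
$$
u=t|y|^2+t^k,\qquad v=\zeta(t)|y|^2+\tfrac12\zeta(t)^k,\qquad\zeta(t)=\theta t+k^4t^2.
$$
For small $R$ these polynomials satisfy (\ref{basic})--(\ref{positive}) in $\Omega_R$, both for $\cF=\Delta$ and for $\cF=\cH$. However, $v<u$ in $\Omega_R$.
\end{thm}

\begin{proof}
For small $s>0$ we have $0<\zeta(s)\leqslant s$ and $0<\zeta'(s)\leqslant1$. This gives (\ref{basic}), (\ref{positive}) and $v<u$.

Let $u(t,y)=v(s,y)$. Write $\zeta=\zeta(s)$ and $E=u_t(\zeta,y)=|y|^2+k\zeta^{k-1}$. Since $u(\zeta,y)-u(t,y)=\zeta^k/2$ and $u$ is increasing and convex in $t$, we have $\zeta-t\geqslant\zeta^k/(2E)>0$. Next,
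\begin{align*}
\Delta u(t,y)&\leqslant2(n-1)t+k^2\zeta^{k-2},\\
\Delta v(s,y)&\geqslant2(n-1)\zeta+\zeta''\big(|y|^2+\tfrac k2\zeta^{k-1}\big)\geqslant2(n-1)\zeta+k^4E.
\end{align*}
By the inequality between the arithmetic and geometric means,
\begin{align*}
\Delta v(s,y)-\Delta u(t,y)&\geqslant\frac{\zeta^k}{E}+k^4E-k^2\zeta^{k-2}\\
&\geqslant\frac{k^4}2E+\sqrt2\,k^2\zeta^{k/2}-k^2\zeta^{k-2}\geqslant\frac{k^4}2E.
\end{align*}
The last step uses $k/2\leqslant k-2$, that is, $k\geqslant4$. This proves (\ref{main}) for $\Delta$.

Finally, $|Du(t,y)|^2$ and $|Dv(s,y)|^2$ do not exceed $E^2+4\zeta^2|y|^2\leqslant E(E+4\zeta^2)$. By (\ref{H-Delta}), replacing $\Delta$ with $\cH$ produces an error $o(E)$ as $R\to0$. So (\ref{main}) holds for $\cH$ as well.
\end{proof}

\begin{remark}
For $\theta=1/2$ both $u(t,0)$ and $v(t,0)$ vanish to order $k$. Thus Conjectures 1 and 2 are false, and the answer to Open Problem 1 is negative. For $\theta=0$ we have $v_t(0,y)=0$, so the second alternative in Theorem \ref{thm-main} does occur.
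\end{remark}

We turn to the case of infinite order.

\begin{thm}\label{thm-flat}
Let $n\geqslant2$, and let $u_0=u_0(y)$ be smooth. Let $F$ be smooth and elliptic near $(D^2u_0(0),Du_0(0))$, and let $\cF$ be invariant under the reflection $t\mapsto-t$. Then for small $R$ there are $u,v\in\cC^\infty(\overline\Omega_R)$ satisfying (\ref{basic}) and (\ref{main}) such that $u>v>u_0$ in $\Omega_R$, while $u-u_0$ and $v-u_0$ are flat at every point of $\{t=0\}$. In particular, (\ref{glue}) holds.
\end{thm}

We need an oscillating weight. The idea is to make $t=0$ a natural boundary, in Feller's terminology, for the operator $\eta^{-2}\partial_t(\eta^2\partial_t)$. We say that a function on $(0,1]$ is \textit{tempered} if it and each of its derivatives are bounded by a constant times a power of $1/t$.

\begin{lemma}\label{lem-weight}
There are $\varphi,\eta\in\cC^\infty[0,1]$, positive for $t>0$ and flat at $0$, such that $\varphi'/\varphi$ and $\Lambda:=\eta'/\eta$ are tempered and
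\begin{equation}\label{ode}
\varphi''+2\Lambda\varphi'=\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(t)=t^{-2}\sin^2(1/t)+t^8$ and
$$
\varphi(t)=\exp\Big(-\int_t^1\omega\Big),\qquad
\eta(t)=\omega(t)^{-1/2}\exp\Big(\frac12\int_t^1\Big(\omega-\frac1\omega\Big)\Big).
$$
Then $\varphi'/\varphi=\omega$ and $2\Lambda=(1-\omega'-\omega^2)/\omega$. Both functions are tempered, and (\ref{ode}) follows. The substitution $\xi=1/t$ gives
$$
\int_t^1\omega=\frac1{2t}+O(1),\qquad\int_t^1\frac1\omega=\int_1^{1/t}\frac{d\xi}{\xi^4\sin^2\xi+\xi^{-6}}.
$$
Each interval $|\xi-\pi l|<l^{-5}$, $l\in\mathbb N$, contained in $(1,1/t)$ contributes at least $cl$ to the last integral. So this integral exceeds $ct^{-2}$ for small $t$. Hence $\varphi$ and $\eta$ decay faster than any power of $t$. The same is true of their derivatives, which are tempered multiples of $\varphi$ and $\eta$.
\end{proof}

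\begin{proof}[Proof of Theorem \ref{thm-flat}]
Let $A^{ij}(y)$ and $A^i(y)$ be the values of $F^{ij}$ and $F^i$ at $(D^2u_0,Du_0)$. The invariance under reflection gives $A^{1\alpha}=0$ and $A^1=0$. Fix $N>0$ with $2NA^{\alpha\alpha}(0)>A^{11}(0)$, and set
$$
\tau(s,y)=\varphi(s)(1-N|y|^2),
$$
$$
u(t,y)=u_0(y)+\int_0^t\eta,\qquad v(s,y)=u_0(y)+\int_0^{s-\tau(s,y)}\eta.
$$
For small $R$ we have $0<\tau<s/2$ in $\Omega_R$, and all assertions except (\ref{main}) are evident.

The equality $u(t,y)=v(s,y)$ means $t=s-\tau$. With $e=(1,0,\dots,0)$ we have
\begin{align*}
Dv(s,y)-Du(t,y)&=-\eta(t)D\tau,\\
D^2v(s,y)-D^2u(t,y)&=\eta(t)\big[\Lambda(t)\big((e-D\tau)\otimes(e-D\tau)-e\otimes e\big)-D^2\tau\big].
\end{align*}
Write $O(s^\infty)$ for quantities decaying faster than any power of $s$, uniformly in $y$. The first and second derivatives of $u$ and $v$ at these points differ from those of $u_0$ by $O(s^\infty)$. Also $\Lambda(t)=\Lambda(s)+O(s^\infty)$, and $(|D\tau|+|D^2\tau|)/\varphi(s)$ grows at most like a power of $1/s$. Therefore, by (\ref{ode}),
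\begin{multline*}
\frac{\cF[v](s,y)-\cF[u](t,y)}{\eta(t)}\\
=-A^{11}\big(\tau_{ss}+2\Lambda(s)\tau_s\big)-A^{\alpha\beta}D_{\alpha\beta}\tau-A^\alpha D_\alpha\tau+\varphi(s)O(s^\infty)\\
=\varphi(s)\big[-A^{11}(0)+2NA^{\alpha\alpha}(0)+O(|y|)+O(s^\infty)\big].
\end{multline*}
This is positive in $\Omega_R$ if $R$ is small.
\end{proof}

\begin{remark}
Taking $u_0=0$ and $\cF=\cH$ we get a negative answer to Open Problem 2. Taking $u_0=0$ and $\cF=\Delta$ we get $u\ne v$ in the setting of \cite[Problem 7.1]{LN06a}, where $u=v=u_t=v_t=0$ on the whole flat boundary.

For $u_0=|y|^2/2$ the principal curvatures of the graph at the origin are $(0,1,\dots,1)$. This point lies in the ellipticity cone $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$ for all $m\leqslant n-1$. So for these $m$ the Problems of \cite{L22} have negative answers too. If $m=n$ and the curvatures at the origin lie in $\Gamma_n$, then $k=2$, and Corollary \ref{cor-glue} applies.
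\end{remark}

\section{An application to closed hypersurfaces}

Let $\Gamma\subset\R^n$ be an open symmetric convex cone containing the positive orthant, and let $g$ be a smooth symmetric function on $\Gamma$ with positive partial derivatives. Let $M\subset\R^{n+1}$ be a smooth closed connected embedded hypersurface bounding a domain $G$. We assume that its principal curvatures $\varkappa$ with respect to the interior normal lie in $\Gamma$, and we put $\mathcal K=g(\varkappa)$. Where $G$ lies above a graph $f$, we have $\mathcal K=\cF[f]$ with a smooth elliptic operator $\cF$.

We write $X=(X',X_{n+1})$ and call the last direction vertical. The curvature $\mathcal K$ is \textit{ordered} if $\mathcal K(X',b)\leqslant\mathcal K(X',a)$ whenever $a<b$, both points lie on $M$, and the segment joining them lies in $\overline G$.

Li and Nirenberg \cite{LN06b} obtained symmetry assuming finite order contact with vertical tangent lines and local convexity near the points of contact. The papers \cite{LYY21} and \cite{G26} do not need finite order, but they concern $\sigma_1$ and $\sigma_m$. Corollary \ref{cor-glue} removes the convexity assumption for arbitrary $g$.

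\begin{thm}\label{thm-geom}
Let $\mathcal K$ be ordered. Suppose that on each vertical tangent line the signed distance to $M$ vanishes to finite even order at the point of tangency. Then $M$ is symmetric about a horizontal hyperplane.
\end{thm}

The hypothesis on tangent lines holds, for example, if $M$ is real analytic and lies on one side of each of its vertical tangent hyperplanes.

\begin{proof}
We use moving planes as in \cite{A58}, \cite{LN06b}. Let $\nu$ be the vertical component of the exterior normal. Call $\lambda$ \textit{good} if $\nu>0$ on $M\cap\{X_{n+1}\geqslant\lambda\}$ and the reflection of $M\cap\{X_{n+1}>\lambda\}$ in the plane $X_{n+1}=\lambda$ lies in $G$. The good values form an open set containing all values slightly below $\max_MX_{n+1}$. We may assume that the largest value below this maximum which is not good is $0$. On $\Sigma=M\cap\{X_{n+1}>0\}$ we then have $\nu>0$, and
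\begin{equation}\label{segments}
\{X'\}\times(-b,b)\subset G\qquad\text{for all }(X',b)\in\Sigma.
\end{equation}
Let $\Sigma_0$ be the set of points $(X',b)\in\Sigma$ with $(X',-b)\in M$.

We claim that $\Sigma_0\ne\emptyset$. Otherwise $\nu\leqslant0$ at some point $X^0\in M\cap\{X_{n+1}=0\}$. If $\nu(X^0)<0$, the upward ray from $X^0$ enters $G$ and later meets $\Sigma$, contrary to (\ref{segments}). So $\nu(X^0)=0$. In suitable orthogonal coordinates $(t,y,z)$ centered at $X^0$, with $t=X_{n+1}$, the domain is locally $\{z>f(t,y)\}$, and $Df(0)=0$. Define $u$ and $v$ by (\ref{glue}). They satisfy (\ref{basic}) near the origin, by (\ref{segments}) and since $\nu>0$ on $\Sigma$. The order of $u$ is finite and even.

Let $(s,y)$ be a regular point, and let $u(t,y)=v(s,y)=z$. Then $v\leqslant u\leqslant z$ on $[0,t]\times\{y\}$, and $v\leqslant z$ on $[t,s]\times\{y\}$. Thus the segment from $(-s,y,z)$ to $(t,y,z)$ lies in $\overline G$, and (\ref{main}) holds at this point. By Corollary \ref{cor-glue} and Remark \ref{rem-regular}, $u\equiv v$ near the origin. This proves the claim.

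The set $\Sigma_0$ is closed in $\Sigma$. To see that it is open, let $(X',b)\in\Sigma_0$. By (\ref{segments}), near $(X',-b)$ the reflection of $\Sigma$ and the hypersurface $M$ are graphs $f_1\geqslant f_2$ over the horizontal plane, and $G$ lies above $f_2$. The ordering gives $\cF[f_1]\leqslant\cF[f_2]$. At the point of contact the gradients coincide and $D^2f_1\geqslant D^2f_2$, so by ellipticity the Hessians coincide too. We can therefore linearize, and the strong maximum principle gives $f_1\equiv f_2$ near this point.

Hence $\Sigma_0$ contains a component of $\Sigma$. By (\ref{segments}), this component is the graph of a positive function $b(X')$ over an open set $\mathcal O$, and $b\to0$ at $\partial\mathcal O$. The open set $\{X'\in\mathcal O,\ |X_{n+1}|<b(X')\}$ lies in $G$, and its boundary lies in $M$. Since $G$ is connected, this set equals $G$.
\end{proof}

\end{document}
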